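\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oA}{\overline{\mathcal{A}}}
\newcommand{\oB}{\overline{\mathcal{B}}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Pure states and order isomorphisms of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of El Khatiri's description of the order isomorphisms between self-adjoint parts of $C^*$-algebras and between operator intervals of $AW^*$-algebras. It rests on the fact that the open half-spaces defined by pure states are upward directed. Dye's theorem is not used, and type $\mathrm{I}_2$ is not a separate case. The theorem on operator intervals is obtained for all unital $C^*$-algebras without non-zero commutative ideals.
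\end{abstract}

\maketitle

\section{Introduction}

By an order isomorphism between partially ordered sets $\mathcal F$ and $\mathcal G$ we mean a bijection $\Phi:\mathcal F\to\mathcal G$ such that both $\Phi$ and $\Phi^{-1}$ are increasing. For subsets of $C^*$-algebras, neither linearity nor continuity is part of the definition. The linear case is classical; see \cite[Corollary 5]{Kadison2}.

\begin{thm}[Kadison]\label{Kadison}
Let $\cA$ and $\cB$ be unital $C^*$-algebras. If $L:\cA^{sa}\to\cB^{sa}$ is a linear order isomorphism and $L(1)=1$, then $L$ is the restriction of a Jordan $^*$-isomorphism of $\cA$ onto $\cB$.
\end{thm}

Commutative algebras have many non-linear order isomorphisms, which were studied by Kaplansky \cite{Kaplansky} and Cabello S\'anchez \cite{Cabello}. In contrast, Moln\'ar \cite{Molnar} showed that every order automorphism of $\mathcal{B(H)}^{sa}$ is affine when $\dim\mathcal H\geq2$. \v{S}emrl \cite{Semrl} treated all operator intervals of $\mathcal{B(H)}$, and Mori \cite{Mori} those of von Neumann algebras. For atomic JBW-algebras see \cite{IR}, and for maps assumed to be positively homogeneous see \cite{HO, LGI}. The following question goes back to \cite[Section 5]{Mori}.

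\begin{prob}\label{problem}
For which $C^*$-algebras are order isomorphisms between the self-adjoint parts automatically affine?
\end{prob}

El Khatiri \cite{EK} answered it by describing these maps for arbitrary unital $C^*$-algebras. His proof, the only one we know of, begins with effect algebras of $AW^*$-algebras. There it combines the geometry of two projections, Hamhalter's version of Dye's theorem \cite{Hamhalter} and, for type $\mathrm I_2$, an adaptation of earlier work of Abdelali and El Khatiri. The other intervals are deduced from this case, and general $C^*$-algebras are reached through Dedekind and regular monotone completions.

The purpose of this paper is to give a direct proof. For a pure state $\omega$, the half-space $\{b:\omega(b)<t\}$ is upward directed, and an order isomorphism $\Phi$ preserves this property. A separation argument then shows that $\omega\circ\Phi$ is, apart from possible jumps, an increasing function of a single pure state. If $\omega$ is not multiplicative, it occurs in a relation $\omega+\omega_2=\omega_3+\omega_4$ between four pure states, and this forces the increasing function to be affine. Effect algebras are reduced to cones by one elementary estimate. These steps take place in the given algebras and use only Theorem \ref{Kadison} and textbook facts about pure states. The monotone completion appears only at the end, because the general description in \cite{EK} is stated in terms of it.

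Several of the ideas have precedents. Kaplansky \cite{Kaplansky} recovered the points of a compact space from prime ideals of its lattice of continuous functions, and Proposition \ref{matching} is a noncommutative analogue. In a related spirit, Walsh \cite{Walsh} detects pure states in the horofunction boundary of a cone. That a linear relation between extreme rays forces affinity is an idea of Alexandrov \cite{Alexandrov} and of Noll and Sch\"affer \cite{NS}, developed in \cite{LGI, IR}. We apply it to the dual cone, where extreme rays always exist. Lemma \ref{sup} is a variant of Kadison's anti-lattice theorem \cite{Kadison1}; see also \cite{Archbold}. Lemma \ref{estimate} was suggested by a $2\times2$ matrix inequality in Mori's treatment of type $\mathrm I_2$ algebras \cite[Section 3]{Mori}.

Section \ref{S:prelim} fixes the notation, and Section \ref{S:main} contains the statements. Unbounded intervals are treated in Section \ref{S:intervals} and effect algebras in Section \ref{S:effects}. Section \ref{S:general} adds the commutative part, and Section \ref{S:remarks} closes with remarks and two questions.

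\section{Preliminaries}\label{S:prelim}

All $C^*$-algebras are unital and non-zero, except that a direct summand may be zero. A real number $t$ is identified with $t1$. As in \cite{EK}, we write $\cA^{sa}$, $\cA^+$ and $\cA^{++}$ for the sets of self-adjoint, positive, and positive invertible elements of $\cA$, and $\cA^1=\{a:0\leq a\leq1\}$ for the set of effects. A Jordan $^*$-isomorphism is a linear bijection preserving adjoints and squares. It is unital, preserves order in both directions, and commutes with the continuous functional calculus of self-adjoint elements.

\subsection{Pure states}
The pure states of $\cA$ are the vector states $\omega_\xi=\langle\pi(\cdot)\xi,\xi\rangle$, $\|\xi\|=1$, of its irreducible representations $\pi$. For a given $\pi$, non-proportional vectors give distinct states, and $\omega_\xi$ is multiplicative exactly when $\pi$ is one-dimensional. We use two standard consequences of Kadison's transitivity theorem; see \cite[2.8.3 and 2.9.1]{Dixmier}.
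\begin{enumerate}
\item[(P1)] If $\rho$ is a pure state, then $\ker\rho=\mathcal L+\mathcal L^*$, where $\mathcal L=\{x:\rho(x^*x)=0\}$.
\item[(P2)] If $\pi$ is irreducible and $\xi_1,\xi_2$ are orthonormal, there are $k\in\cA^{sa}$ and a unitary $w\in\cA$ with $\pi(k)\xi_1=\xi_1$, $\pi(k)\xi_2=-\xi_2$ and $\pi(w)\xi_1=\xi_2$.
\end{enumerate}

\subsection{The largest commutative ideal}\label{ideal}
Let $\cA_c$ be the set of elements annihilated by all irreducible representations of dimension at least two. Every irreducible representation maps $\cA_c$ into the scalars, so $\cA_c$ is a closed ideal contained in the centre. It contains every commutative closed ideal, because the restriction of an irreducible representation to an ideal is zero or irreducible. If $\cA_c=0$, the irreducible representations of dimension at least two form a faithful family. In that case \emph{the non-multiplicative pure states separate the points of $\cA^{sa}$ and determine its order}.

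An $AW^*$-algebra decomposes as $\cA=\cA_1\oplus\cA_{-1}$, where $\cA_1$ is commutative and $\cA_{-1}$ has no type $\mathrm I_1$ direct summand. Then
\[
\cA_c=\cA_1 .
\]
Indeed, a non-zero ideal of an $AW^*$-algebra contains a non-zero projection \cite[\S7]{Berberian}, and such a projection in $(\cA_{-1})_c$ would cut out a commutative direct summand of $\cA_{-1}$.

\subsection{The regular monotone completion}
This subsection is needed only for Theorem \ref{general} and its corollary. By \cite[Theorem 3.1]{Hamana}, $\cA$ is a unital subalgebra of a monotone complete $C^*$-algebra $\oA$, its regular monotone completion, with the following properties.
\begin{enumerate}
\item[(H1)] Every $x\in\oA^{sa}$ is the supremum of $\{a\in\cA^{sa}:a\leq x\}$.
\item[(H2)] No proper subset of $\oA^{sa}$ containing $\cA^{sa}$ is closed under suprema of bounded increasing nets and infima of bounded decreasing nets.
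\end{enumerate}
Being monotone complete, $\oA$ is an $AW^*$-algebra. Thus $\oA=\cC(\cX)\oplus\oA_{-1}$ for a compact Hausdorff space $\cX$, possibly empty.

\section{Statement of the main results}\label{S:main}

By Subsection \ref{ideal}, the first theorem specializes for $AW^*$-algebras to \cite[Theorem 3.1]{EK}.

\begin{thm}\label{intervals}
Let $\cA$ and $\cB$ be $C^*$-algebras with $\cA_c=0$.
\begin{enumerate}
\item Every order isomorphism $\Phi:\cA^1\to\cB^1$ with $\Phi(1/2)=1/2$ is the restriction of a unique Jordan $^*$-isomorphism of $\cA$ onto $\cB$.
\item Every order isomorphism $\cA^+\to\cB^+$ has the form $a\mapsto bJ(a)b$, where $J:\cA\to\cB$ is a Jordan $^*$-isomorphism and $b\in\cB^{++}$.
\item Every order isomorphism $\cA^{++}\to\cB^{++}$ has the same form.
\item Every order isomorphism $\cA^{sa}\to\cB^{sa}$ has the form $a\mapsto bJ(a)b+c$, with $J$ and $b$ as above and $c\in\cB^{sa}$.
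\item There is no order isomorphism of $\cA^{sa}$ onto $\cB^{++}$.
\end{enumerate}
\end{thm}

The second theorem places no restriction on the algebras. It comprises Theorem 3.6 and Corollary 3.7 of \cite{EK}.

\begin{thm}\label{general}
Let $\cA$ and $\cB$ be $C^*$-algebras, and write $\oA=\cC(\cX)\oplus\oA_{-1}$ and $\oB=\cC(\cY)\oplus\oB_{-1}$. Every order isomorphism $\Phi:\cA^{sa}\to\cB^{sa}$ has a unique extension to an order isomorphism $\overline\Phi:\oA^{sa}\to\oB^{sa}$, and
\[
\overline\Phi(f+a)=\Phi_1(f)+bJ(a)b+c,\qquad f\in\cC(\cX)^{sa},\ a\in\oA_{-1}^{sa}.
\]
Here $J:\oA_{-1}\to\oB_{-1}$ is a Jordan $^*$-isomorphism, $b\in\oB_{-1}^{++}$, $c\in\oB_{-1}^{sa}$, and $\Phi_1:\cC(\cX)^{sa}\to\cC(\cY)^{sa}$ is an order isomorphism. Moreover,
\begin{equation}\label{pointwise}
\Phi_1(f)(y)=f_y\big(f(\mu(y))\big),\qquad f\in\cC(\cX)^{sa},\ y\in\cY_0,
\end{equation}
for a homeomorphism $\mu:\cY\to\cX$, a dense $G_\delta$-set $\cY_0\subseteq\cY$ and increasing homeomorphisms $f_y$ of $\R$.
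\end{thm}

We obtain the following answer to Problem \ref{problem}. Its last assertion is \cite[Corollary 3.8]{EK}.

\begin{cor}\label{answer}
Suppose that $\cA^{sa}$ and $\cB^{sa}$ are order isomorphic. All order isomorphisms between them are affine if, and only if, $\cA_c=0$. They are all affine whenever $\oA$ or $\oB$ has no type $\mathrm I_1$ direct summand.
\end{cor}

\section{Order isomorphisms between unbounded intervals}\label{S:intervals}

In this section $\cA$ and $\cB$ are arbitrary, $\cU$ is one of the sets $\cA^{sa},\cA^+,\cA^{++}$, and $\cV$ is one of $\cB^{sa},\cB^+,\cB^{++}$. Note that $\cU+\cA^+\subseteq\cU$, and that the interior $\cU^\circ$ of $\cU$ is $\cA^{sa}$ or $\cA^{++}$.

A \emph{directed lower set} of $\cU$ is a non-empty upward directed set $D\subseteq\cU$ that contains every element of $\cU$ lying below one of its members. Order isomorphisms preserve such sets. For a pure state $\rho$ and $s\in\R$, put
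\[
N_\rho=\{n\in\cA^+:\rho(n)=0\},\qquad H_\rho(s)=\{a\in\cU:\rho(a)<s\}.
\]
The same notation is used in $\cV$.

\begin{lem}\label{half}
\begin{enumerate}
\item[(a)] If $D$ is a directed lower set of $\cU$ and $a\in\cU\setminus D$, then some pure state $\sigma$ satisfies $\sigma(d)\leq\sigma(a)$ for all $d\in D$.
\item[(b)] A pure state $\rho$ is the only state that is bounded above on $N_\rho$. The same holds for each non-empty $H_\rho(s)$.
\item[(c)] If $\rho$ is pure, each non-empty $H_\rho(s)$ is a directed lower set of $\cU$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $d\in D$ we have $a\not\leq d$, so the weak$^*$ compact set of states $\sigma$ with $\sigma(d)\leq\sigma(a)$ is non-empty. Since $D$ is directed, these sets have a common point. Hence the function
\[
\sigma\mapsto\sup_{d\in D}\sigma(d-a)=\lim_{d\in D}\sigma(d-a)\in(-\infty,\infty],
\]
which is lower semicontinuous and affine on the state space, has a non-positive minimum. Its minimizers form a closed face, and this face contains a pure state by the Krein--Milman theorem.

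(b) A state that is bounded above on the cone $N_\rho$ vanishes on it. By the Cauchy--Schwarz inequality and (P1), it vanishes on $\ker\rho$, so it equals $\rho$. A non-empty $H_\rho(s)$ contains a translate of $N_\rho$.

(c) Let $a_1,a_2\in H_\rho(s)$, and choose $r<s$ larger than $\rho(a_1)$ and $\rho(a_2)$. The elements of $\cA^{sa}$ lying below some element of $r+N_\rho$ form a directed lower set of $\cA^{sa}$. If $a_i$ were outside it, (a) would give a state $\sigma$ with $r+\sigma(n)\leq\sigma(a_i)$ for all $n\in N_\rho$. Then $\sigma=\rho$ by (b), contrary to $\rho(a_i)<r$. Thus $a_i\leq r+n_i$ with $n_i\in N_\rho$, and $r+n_1+n_2\in H_\rho(s)$ is an upper bound of $a_1$ and $a_2$.
\end{proof}

The next proposition matches the pure states of the two algebras.

\begin{prop}\label{matching}
Let $\Phi:\cU\to\cV$ be an order isomorphism. For each pure state $\omega$ of $\cB$ there is exactly one pure state $\rho=\mu(\omega)$ of $\cA$ such that
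\begin{equation}\label{comonotone}
\big(\rho(a)-\rho(a')\big)\big(\omega(\Phi(a))-\omega(\Phi(a'))\big)\geq0,\qquad a,a'\in\cU.
\end{equation}
The map $\mu$ is a bijection between the sets of pure states.
\end{prop}

\begin{proof}
Put $g=\omega\circ\Phi$, which is not bounded above. By Lemma \ref{half}(c), each non-empty set $D_t=\{a\in\cU:g(a)<t\}$ is a proper directed lower set. Call a pure state of $\cA$ \emph{admissible} if it is bounded above on some non-empty $D_t$. Such states exist by Lemma \ref{half}(a). We claim that there is only one.

Let $\rho$ be admissible, say $\emptyset\neq D_t\subseteq H_\rho(s)$. If $a\in\cU$ and $\rho(a)\geq s$, then $\Phi\big(H_\rho(\rho(a))\big)$ is a directed lower set of $\cV$ that contains $H_\omega(t)$ but not $\Phi(a)$. The state which Lemma \ref{half}(a) provides for this set and $\Phi(a)$ must be $\omega$, by Lemma \ref{half}(b). Therefore
\[
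\rho(a)\geq s\ \text{ and }\ \rho(a')<\rho(a)\quad\Longrightarrow\quad g(a')\leq g(a).
\]
Fixing $a$, we see that $H_\rho(s)$ is contained in some $D_{t'}$. Fixing instead $a'$ with $g(a')\geq t''$, we see that $\rho\leq\max\{s,\rho(a')\}$ on $D_{t''}$. So every admissible state is bounded above on every $D_{t''}$, and hence on $H_\rho(s)$. The claim follows from Lemma \ref{half}(b).

Now suppose that $g(a')<g(a)$. Lemma \ref{half}(a), applied to $D_{g(a)}$ and $a$, produces an admissible state, which must be $\rho$. Thus $\rho(a')\leq\rho(a)$, and \eqref{comonotone} holds. Conversely, a pure state satisfying \eqref{comonotone} is bounded above on each $D_{g(a)}$, so it is admissible. Finally, \eqref{comonotone} is unchanged when $(\Phi,\omega,\rho)$ is replaced by $(\Phi^{-1},\rho,\omega)$. Hence each $\rho$ corresponds to exactly one $\omega$.
\end{proof}

Noncommutativity enters in the following step.

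\begin{prop}\label{affine}
Let $\Phi:\cU\to\cV$ be an order isomorphism and $\omega$ a non-multiplicative pure state of $\cB$. Then $\omega\circ\Phi$ is affine on $\cU^\circ$.
\end{prop}

\begin{proof}
Write $\omega=\omega_\xi$ in an irreducible representation, and take a unit vector $\eta\perp\xi$. The vectors $\xi$, $\eta$, $(\xi\pm\eta)/\sqrt2$ define distinct pure states $\omega_1=\omega,\omega_2,\omega_3,\omega_4$ with $\omega_1+\omega_2=\omega_3+\omega_4$. Put $\rho_i=\mu(\omega_i)$ and $g_i=\omega_i\circ\Phi$, so that
\begin{equation}\label{four}
g_1+g_2=g_3+g_4 .
\end{equation}
Let $T=\cU^\circ\cap\R$, which is $\R$ or $(0,\infty)$, and let $f_i$ be the restriction of $g_i$ to $T$. This function is non-decreasing, so it has at most countably many discontinuities. If $a\in\cU^\circ$ and $s<\rho_i(a)<s'$ in $T$, then $f_i(s)\leq g_i(a)\leq f_i(s')$ by \eqref{comonotone}. Hence
\begin{equation}\label{factor}
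g_i(a)=f_i(\rho_i(a))\quad\text{whenever $a\in\cU^\circ$ and $f_i$ is continuous at $\rho_i(a)$.}
\end{equation}

The states $\rho_i$ are distinct, and any three of them are linearly independent. Indeed, the coefficients of a real linear relation would sum to zero, so one of the three would be a convex combination of the other two. We can therefore choose $x,y\in\cA^{sa}$ with
\[
\rho_1(x)=\rho_1(y)=1,\qquad \rho_2(x)=\rho_3(x)=\rho_4(y)=0 .
\]
Fix $s_0\in T$, and let $h>0$ be so small that $s_0-h(\|x\|+\|y\|)\in T$. For $s\geq s_0$, consider
\[
\Delta_i(s)=g_i(s+hx+hy)-g_i(s+hx)-g_i(s+hy)+g_i(s),\qquad 1\leq i\leq4 .
\]
For all but countably many $s$, formula \eqref{factor} applies to every term. For these $s$ the choice of $x$ and $y$ gives $\Delta_2(s)=\Delta_3(s)=\Delta_4(s)=0$. Then $\Delta_1(s)=0$ by \eqref{four}, that is,
\[
f_1(s+2h)-2f_1(s+h)+f_1(s)=0 .
\]
Taking limits from the right, we find that $f(s):=\lim_{r\downarrow s}f_1(r)$ satisfies this identity for every $s\geq s_0$. Taking $h=1/n!$ for all large $n$ shows that $f$ is affine on $(s_0+\mathbb Q)\cap[s_0,\infty)$, and hence on $[s_0,\infty)$ by monotonicity. Since $s_0$ was arbitrary, $f$ is affine on $T$. From $f(r)\leq f_1(s)\leq f(s)$ for $r<s$ we get $f_1=f$. Now \eqref{factor} gives $g_1=f\circ\rho_1$ on all of $\cU^\circ$.
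\end{proof}

\begin{proof}[Proof of Theorem \ref{intervals}(2)--(5)]
Let $\Phi:\cU\to\cV$ be an order isomorphism, where $(\cU,\cV)$ is one of the four pairs in question. Since $\cA_c=0$, the non-multiplicative pure states of $\cA$ separate points. By Proposition \ref{affine} applied to $\Phi^{-1}$, this map agrees on $\cV^\circ$ with an affine map $F:\cB^{sa}\to\cA^{sa}$. Only in case (2) is $\cV\neq\cV^\circ$. There, since order isomorphisms preserve infima,
\[
\Phi^{-1}(y)=\inf_{\varepsilon>0}\Phi^{-1}(y+\varepsilon)=\inf_{\varepsilon>0}F(y+\varepsilon)=F(y),\qquad y\in\cB^+ .
\]
So $\Phi^{-1}=F|_{\cV}$ in every case. As $\cU$ and $\cV$ have interior points, $F$ is bijective. Thus $\Phi(a)=L(a)+c$ with a linear bijection $L:\cA^{sa}\to\cB^{sa}$.

Every self-adjoint element is a difference of two elements of $\cU$, so $L$ is an order isomorphism. In particular $L(1)$ is an order unit, that is, $L(1)\in\cB^{++}$. Put $b=L(1)^{1/2}$. Theorem \ref{Kadison}, applied to $b^{-1}L(\cdot)b^{-1}$, gives $L=bJ(\cdot)b$. This proves (4). In cases (2) and (3), taking closures in $L(\cU)+c=\cV$ gives $\cB^++c=\cB^+$, so $c=0$. In case (5) we would obtain $\cB^{sa}=\cB^{++}$, which is false.
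\end{proof}

Lemma \ref{half} also yields an order characterization of $\cA_c$, which is used in the next two sections.

\begin{lem}\label{sup}
An element $z\in\cA^+$ belongs to $\cA_c$ if, and only if, $\{z,a\}$ has a supremum in $\cA^+$ for every $a\in\cA^+$.
\end{lem}

\begin{proof}
Let $z\in\cA_c$ and $m=a+(z-a)_+$. In every irreducible representation $\pi$, the operators $\pi(z)$ and $\pi(a)$ are comparable and $\pi(m)$ is the larger one. So $m$ is the supremum.

If $z\notin\cA_c$, there are an irreducible representation $\pi$ and orthonormal vectors $\xi,\eta$ with $\omega_\xi(z)>0$. By Lemma \ref{half}(b), there is $a\in N_{\omega_\xi}$ with $\omega_\eta(a)>\omega_\eta(z)$. Suppose that $m=\sup\{z,a\}$ exists. Then $\omega_\xi(m-a)>0$ and $\omega_\eta(m-z)>0$, so the positive operators $\pi(m-a)$ and $\pi(m-z)$ are non-zero. Take a unit vector $\zeta$ outside both kernels. The set $\{x\in\cA^+:\omega_\zeta(x)<\omega_\zeta(m)\}$ contains $z$ and $a$. By Lemma \ref{half}(c) it then contains $m$, which is absurd.
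\end{proof}

\section{Order isomorphisms between effect algebras}\label{S:effects}

The set of invertible effects is order anti-isomorphic to the positive cone. Our task is therefore to show that invertibility is preserved.

\begin{lem}\label{estimate}
Suppose that $\cA_c=0$, and let $\Phi:\cA^1\to\cB^1$ be an order isomorphism. If $t,\delta\in(0,1/2]$ and $\delta\leq\Phi(t)\leq1/2$, then $\Phi(2t/3)\geq\delta^2/5$.
\end{lem}

\begin{proof}
Let $\rho$ be a non-multiplicative pure state of $\cA$. We shall find $x\in\cA^1$ with
\begin{equation}\label{goal}
\rho(x)=2t/3\qquad\text{and}\qquad\Phi(x)\geq\delta^2/5 .
\end{equation}
Then $\rho(\Phi^{-1}(\delta^2/5))\leq2t/3$. Since such states determine the order, the lemma follows.

Write $\rho=\omega_\xi$ in an irreducible representation $\pi$, where $\xi=(\xi_1+\xi_2)/\sqrt2$ with $\xi_1,\xi_2$ orthonormal, and take $k,w$ as in (P2). Choose continuous functions $\varphi,\varphi_1,\varphi_2:\R\to[0,1]$ with $\varphi_1(1)=\varphi_2(-1)=1$, $\varphi\varphi_1=\varphi_1$ and $\varphi\varphi_2=0$. The effect $e=\varphi(k)$ and the contraction $v=\varphi_2(k)w\varphi_1(k)$ satisfy
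\[
ev=0,\qquad ve=v,\qquad v^2=0,\qquad \pi(v)\xi_1=\xi_2,\qquad\pi(v)\xi_2=0 .
\]
Hence $(v+v^*)^2=v^*v+vv^*\leq1$ and $\rho(v+v^*)=1$. So
\[
x=\tfrac{2t}{3}(2-v-v^*)
\]
is an effect with $\rho(x)=2t/3$. Using $v^2=0$, we compute
\[
x-t(1-v^*v)=\tfrac t3(1-2v)^*(1-v^*v)(1-2v)\geq0 .
\]
Exchanging $v$ and $v^*$ gives $x\geq t(1-vv^*)$ as well.

Put $b=\Phi(e)$ and $c=\Phi\big(t(1-v^*v)\big)$. Then $c\leq1/2$ and $c\leq\Phi(x)$. The effect $y=\Phi^{-1}(\delta b)$ satisfies $y\leq e$ and $y\leq t$, because $\delta b\leq b$ and $\delta b\leq\Phi(t)$. From $y\leq e$ we get $yv=0$, and then $y\leq t(1-vv^*)\leq x$. Thus
\begin{equation}\label{below}
\delta b\leq\Phi(x)\qquad\text{and}\qquad c\leq\Phi(x).
\end{equation}

It remains to bound a combination of $b$ and $c$ from below. Set
\[
u=b+2(1-b)c(1-b).
\]
Since $2c\leq1$, we have $b\leq u\leq b+(1-b)^2\leq1$ and $2bcb\leq b$. For self-adjoint $r,s$, the inequality $(r-s)c(r-s)\geq0$ gives $(r+s)c(r+s)\leq2rcr+2scs$. Taking $(r,s)=(b,1-b)$ and then $(r,s)=(1,-b)$, we obtain
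\[
c\leq u\leq3b+4c .
\]
Since $u$ dominates $b$ and $c$, the effect $d=1-\Phi^{-1}(u)$ satisfies
\[
d\leq1-e\qquad\text{and}\qquad d\leq1-t+tv^*v .
\]
The first inequality gives $vd^{1/2}=0$. Multiplying the second by $d^{1/2}$ on both sides then yields $d^2\leq(1-t)d$, so $d\leq1-t$. In other words, $u\geq\Phi(t)\geq\delta$. By \eqref{below},
\[
\delta^2\leq\delta u\leq3\delta b+4\delta c\leq5\Phi(x),
\]
which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intervals}(1)]
We first check that $\cB_c=0$. Let $z\in\cB_c\cap\cB^1$ and $y=\frac12\Phi^{-1}(z)$. Then $0\leq\Phi(y)\leq z$, so $\Phi(y)\in\cB_c$. By Lemma \ref{sup}, $\Phi(y)$ has a supremum in $\cB^1$ with every effect. Hence $\sup\{y,a\}$ exists in $\cA^1$ for every $a\in\cA^1$, and its norm is less than $1$ if $\|a\|<1$. The map $a\mapsto(1-a)^{-1}-1$ is an order isomorphism of $\{a\in\cA^1:\|a\|<1\}$ onto $\cA^+$. By Lemma \ref{sup} it sends $y$ into $\cA_c=0$. Thus $y=0$ and $z=0$.

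Put $t_n=\frac12(\frac23)^n$ for $n\geq0$. By Lemma \ref{estimate} and induction, every $\Phi(t_n)$ is invertible. Each invertible effect dominates some $t_n$, so $\Phi$ preserves invertibility. The same holds for $\Phi^{-1}$, because $\cB_c=0$. Consequently
\[
a\mapsto\Phi\big((1+a)^{-1}\big)^{-1}-1
\]
is an order isomorphism of $\cA^+$ onto $\cB^+$ that sends $1$ to $1$. By part (2), it is the restriction of a Jordan $^*$-isomorphism $J$. Since $J$ commutes with the functional calculus, $\Phi=J$ on the invertible effects. An arbitrary effect $a$ is the infimum of the invertible effects $a+\varepsilon(1-a)$, $0<\varepsilon<1$, so $\Phi(a)=J(a)$. Finally, $J$ is unique because $\cA^1$ spans $\cA$.
\end{proof}

\section{The general case}\label{S:general}

Theorem \ref{general} follows from Theorem \ref{intervals}(4) and three short lemmas. The first is \cite[Theorem 3.6]{EK}. We follow the idea of its proof there, but avoid the Dedekind completion.

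\begin{lem}\label{extension}
Every order isomorphism $\Phi:\cA^{sa}\to\cB^{sa}$ has a unique extension to an order isomorphism $\oA^{sa}\to\oB^{sa}$.
\end{lem}

\begin{proof}
For $x\in\oA^{sa}$, let $x^\downarrow$ and $x^\uparrow$ be the sets of elements of $\cA^{sa}$ below and above $x$. Use the same notation for $\cB$. By (H1), applied to $x$ and $-x$, the set of upper bounds of $x^\downarrow$ in $\cA^{sa}$ is $x^\uparrow$, and the set of lower bounds of $x^\uparrow$ is $x^\downarrow$. Thus, for $y\in\oB^{sa}$, the conditions $\Phi(x^\downarrow)=y^\downarrow$ and $\Phi(x^\uparrow)=y^\uparrow$ are equivalent. Call $x$ and $y$ partners if they hold. Since $x\leq x'$ exactly when $x^\downarrow\subseteq(x')^\downarrow$, this relation is an order isomorphism between subsets $S\subseteq\oA^{sa}$ and $S'\subseteq\oB^{sa}$, and it extends $\Phi$.

Let $(x_i)$ be a bounded increasing net in $S$ with supremum $x$. The partners $y_i$ increase and lie below $\Phi(\|x\|)$, so they have a supremum $y$. As $x^\uparrow=\bigcap_i x_i^\uparrow$ and $y^\uparrow=\bigcap_i y_i^\uparrow$, the elements $x$ and $y$ are partners. Decreasing nets are handled in the same way. By (H2), $S=\oA^{sa}$, and by symmetry $S'=\oB^{sa}$. Any order isomorphism extending $\Phi$ sends each element to its partner, which gives uniqueness.
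\end{proof}

\begin{lem}\label{splitting}
Let $\cA$ and $\cB$ be $AW^*$-algebras. Every order isomorphism $\Phi:\cA^{sa}\to\cB^{sa}$ is the direct sum of order isomorphisms $\Phi_1:\cA_1^{sa}\to\cB_1^{sa}$ and $\Phi_{-1}:\cA_{-1}^{sa}\to\cB_{-1}^{sa}$.
\end{lem}

\begin{proof}
For each $x\in\cA^{sa}$, the map $z\mapsto\Phi(x+z)-\Phi(x)$ is an order isomorphism $\cA^+\to\cB^+$. By Lemma \ref{sup}, it carries $\cA_1^+$ onto $\cB_1^+$. Let $f\in\cA_1^{sa}$ and $a\in\cA_{-1}^{sa}$. As $\cA_1^{sa}$ is directed, it follows that the $\cB_{-1}$-component of $\Phi(f+a)$ does not depend on $f$. The analogous statement holds for $\Phi^{-1}$. Hence
\[
\Phi(f+a)=\Theta_a(f)+\Phi_{-1}(a),
\]
where $\Phi_{-1}$ and all the maps $\Theta_a:\cA_1^{sa}\to\cB_1^{sa}$ are order isomorphisms. If $a\leq a'$, then $\Theta_a\leq\Theta_{a'}$ and $\Theta_a^{-1}\leq\Theta_{a'}^{-1}$ pointwise, because $\Phi$ and $\Phi^{-1}$ are increasing. The second inequality is equivalent to $\Theta_{a'}\leq\Theta_a$, so $\Theta_a=\Theta_{a'}$. Since $\cA_{-1}^{sa}$ is directed, $\Theta_a$ does not depend on $a$.
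\end{proof}

The commutative case is due to Cabello S\'anchez \cite{Cabello}. It follows quickly from Proposition \ref{matching}.

\begin{lem}\label{commutative}
Let $\cX$ and $\cY$ be compact Hausdorff spaces. Every order isomorphism $\Phi:\cC(\cX)^{sa}\to\cC(\cY)^{sa}$ has the form \eqref{pointwise}.
\end{lem}

\begin{proof}
The pure states are the point evaluations, so Proposition \ref{matching} gives a bijection $\mu:\cY\to\cX$. Its graph is defined by the closed condition \eqref{comonotone}. By compactness, $\mu$ is a homeomorphism.

For rationals $r<r'$, the open set $\cY_{r,r'}=\{y:\Phi(r)(y)<\Phi(r')(y)\}$ is dense. Indeed, let $h\in\cC(\cY)^+$ vanish on it. Then $\min\{\Phi(r)+h,\Phi(r')\}=\Phi(r)$. So $f=\Phi^{-1}(\Phi(r)+h)$ satisfies $\min\{f,r'\}=r$, whence $f=r$ and $h=0$. Define $\cX_{r,r'}$ in the same way using $\Phi^{-1}$. By Baire's theorem,
\[
\cY_0=\bigcap_{r<r'}\big(\cY_{r,r'}\cap\mu^{-1}(\cX_{r,r'})\big)
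\]
is a dense $G_\delta$-set. Let $y\in\cY_0$ and $x=\mu(y)$. If $f(x)<g(x)$, choose rationals with $f(x)<r<r'<g(x)$. By \eqref{comonotone},
\[
\Phi(f)(y)\leq\Phi(r)(y)<\Phi(r')(y)\leq\Phi(g)(y).
\]
Symmetrically, $\Phi(f)(y)<\Phi(g)(y)$ implies $f(x)<g(x)$. Thus $f(x)\mapsto\Phi(f)(y)$ is a well defined increasing bijection $f_y$ of $\R$, and so a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Extend $\Phi$ by Lemma \ref{extension} and split the extension by Lemma \ref{splitting}. Apply Lemma \ref{commutative} to the first summand and Theorem \ref{intervals}(4) to the second, omitting a summand if it is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{answer}]
Let $\Phi:\cA^{sa}\to\cB^{sa}$ be an order isomorphism. If $\cA_c=0$, it is affine by Theorem \ref{intervals}(4). Otherwise, take a non-zero positive $z\in\cA_c$ and put $\Theta(a)=a+za_+$. Checking in each irreducible representation shows that $\Theta$ is an order automorphism of $\cA^{sa}$ with inverse $a\mapsto a-z(1+z)^{-1}a_+$. Since $\Theta(1)+\Theta(-1)=z\neq2\Theta(0)$, the maps $\Phi$ and $\Phi\circ\Theta$ cannot both be affine. Lastly, if one of the spaces $\cX,\cY$ in Theorem \ref{general} is empty, then so is the other, and $\overline\Phi$ is affine.
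\end{proof}

\section{Remarks and questions}\label{S:remarks}

\begin{rem}
The affine part of an order isomorphism $\Phi:\cA^{sa}\to\cB^{sa}$ can be seen without any completion. As in the first lines of the proof of Lemma \ref{splitting}, Lemma \ref{sup} shows that $\Phi$ induces an order isomorphism $(\cA/\cA_c)^{sa}\to(\cB/\cB_c)^{sa}$. This map is affine by Proposition \ref{affine}.
\end{rem}

\begin{rem}
The paper \cite{EK} also contains complements that we have not revisited. These are the analogues of Lemmas \ref{splitting} and \ref{commutative} for other intervals, and formulas for isomorphisms of effect algebras that move $1/2$. The latter are derived there from the $AW^*$-case of Theorem \ref{intervals}(1), by composing with explicit fractional linear maps.
\end{rem}

Our arguments use the unit throughout, and Lemma \ref{estimate} needs a starting point at which $\Phi$ is known to be invertible. This leaves two questions.

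\begin{prob}
\begin{itemize}
\item Suppose that $\cA_c=0$ and that $\cA^1$ and $\cB^1$ are order isomorphic, with no condition on the image of $1/2$. Must $\cA$ and $\cB$ be Jordan $^*$-isomorphic?
\item Is every order isomorphism between the self-adjoint parts of non-unital $C^*$-algebras without non-zero commutative ideals affine?
\end{itemize}
\end{prob}

\end{document}
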